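\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Optimal interpolation of completely monotone functions]{Optimal holomorphic interpolation of completely monotone functions on the whole tube domain}
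\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhowmik, Chatterjee and Putinar interpolate the jet of order $2n+1$ of a completely monotone function on a convex cone $\Gamma$, at a point $\lambda$, by the Laplace transform of a Wigner distribution. They prove convergence on the tube over $\lambda+\Gamma$, without a rate. From the same data we construct interpolants of the same kind which converge on the tube over all of $\Gamma$, at a geometric rate given by the pluricomplex Green function. No method based on these data has a better worst-case rate. The construction splits the Hankel kernel into layers by means of a convex program of explicitly bounded size. We also find the domain of convergence of the original interpolants: they converge geometrically on the closed tube over $\lambda+\Gamma$, and in two or more variables they generically diverge at every other point.
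\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Reduced to one sentence, the message of this article is that {\it a Hankel kernel should be cut into layers before it is factored}. The factorization then yields interpolants which converge on the whole tube domain, as fast as the data allow.

Throughout, $\Gamma\subset\R^d$ is a closed convex cone which has interior points and contains no line. Its dual cone is $\Gamma^*$, and $T_\Gamma=\inte\Gamma+i\R^d$ is the tube over it.

\begin{definition}
The class $\CM(\Gamma)$ of {\em completely monotone functions} consists of the smooth real functions $F$ on $\inte\Gamma$ with $(-D_{\xi_1})\cdots(-D_{\xi_k})F\ge0$ for all $k\ge0$ and all directions $\xi_1,\dots,\xi_k\in\Gamma$.
\end{definition}

By the multivariate Bernstein theorem \cite{HS}, these are exactly the Laplace transforms
\begin{equation}\label{eq:LT}
F(z)=\int_{\Gamma^*}e^{-z\cdot x}\,d\mu(x),\qquad z\in T_\Gamma,
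\end{equation}
of the positive measures for which the integral converges on $\inte\Gamma$. We write $F(0)=\mu(\Gamma^*)=\sup_{T_\Gamma}|F|$, which may be infinite.

Suppose that the derivatives of $F$ are known up to order $2n+1$ at one point $\lambda\in\inte\Gamma$. Matching them by a positive sum of exponentials is a cubature problem. The Richter--Tchakaloff theorem \cite[Theorem 1.24]{Sch} says that it has a solution, but does not produce one. Semidefinite approaches to such problems raise the degree of the moments step by step \cite{Las,HN}, and already recognizing the second moment matrices of positive measures on an orthant is NP-hard \cite{DG}.

Bhowmik, Chatterjee and Putinar \cite{BCP} avoid this obstacle by giving up commutativity. They factor the Hankel kernel of the data and obtain interpolants
\begin{equation}\label{eq:form}
\big\langle \exp\big(-(z-\lambda)\cdot A\big)u,u\big\rangle,
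\end{equation}
where $A$ is a $d$-tuple of real symmetric matrices with joint numerical range in $\Gamma^*$. We denote their interpolants by $G_n$. Their main theorem states that $G_n\to F$ on the open tube over the smaller cone $\lambda+\Gamma$. The interpolation point lies on the boundary of that tube, and the proof, by compactness, gives no rate.

In one variable $G_n$ is a Gaussian quadrature, and more is known. Koyama \cite{Koy} proves geometric error bounds for Gaussian quadrature when $\mu$ lives on a compact interval. Plonka, Riebe and Cuyt \cite{PRC} do so for $1/(x+a)$, on both sides of the interpolation point; they use the fact that a Gaussian rule underestimates the integral of a real exponential. Sarmavuori and S\"arkk\"a \cite{SS} point out that inequalities of this type are not available for general compressions of multiplication operators, and they treat exponentially growing integrands when the matrix entries are non-negative.

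We restore such an inequality, up to a factor $3$, on every cone and in every dimension. The data are written as a sum of positive Hankel kernels, the $k$-th being confined, in the sense of quadratic forms, to the region $\lambda\cdot x\le k$. We choose the splitting which minimizes an exponential moment, and factor each summand separately. The result $F_n$ is again of the form \eqref{eq:form} and has all the properties established for $G_n$ in \cite{BCP}. In addition, $F_n\to F$ {\it on all of $T_\Gamma$}, geometrically, for every $F\in\CM(\Gamma)$. For bounded $F$ we obtain
\[
|F(z)-F_n(z)|\le 4F(0)\,\rho(z)^{2n+2},\qquad z\in T_\Gamma,\ n\ge1,
\]
where $\log\rho$ is the pluricomplex Green function of $T_\Gamma$ with pole at $\lambda$ (Theorem~\ref{thm:main}). In the worst case, no rule using the same data gains more than a factor of order $n^{d/2}$ (Theorem~\ref{thm:lower}).

The splitting is found by a finite-dimensional convex program, which is semidefinite for polyhedral, Lorentz and positive matrix cones. It involves no moments of degree above $2n+1$, and the number of layers is logarithmic in the smallest positive eigenvalue of the Hankel kernel. Some modification of $G_n$ is unavoidable: we prove that $G_n$ converges geometrically on the {\it closed} tube over $\lambda+\Gamma$, and that for $d\ge2$ and generic $F$ it diverges everywhere else (Theorem~\ref{thm:G}).

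Several ingredients are borrowed. The factorization of a single kernel is that of \cite{BCP}, and so is the idea of reading a rate from the Green function, which is applied in \cite[\S6.3]{BCP} to Stieltjes--Fantappi\`e transforms. Confining a moment functional by localizing matrices is standard in polynomial optimization \cite{Las}. The convergence proof for $G_n$ uses the defect representation of the error familiar from Krylov methods; see \cite{JAK}.

The article is arranged as follows. Section~\ref{sec:pre} recalls Wigner distributions, the interpolants $G_n$ and the Green function. Section~\ref{sec:main} contains the layered construction, its convergence and its optimality. Section~\ref{sec:G} determines where $G_n$ converges. Examples are given in Section~\ref{sec:ex}, and Section~\ref{sec:rem} collects some comments.

\section{Preliminaries}\label{sec:pre}

\noindent\textbf{Notations:} A point $\lambda\in\inte\Gamma$ is fixed once and for all.
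\begin{itemize}
\item $t=t(x)=\lambda\cdot x$, and $b>0$ is a constant with $\sum_j|x_j|\le b\,t(x)$ on $\Gamma^*$.
\item $\cP_n$ is the space of real polynomials of degree at most $n$ on $\R^d$, and $N=\dim\cP_n=\binom{n+d}{d}$.
\item $\Omega_\eps=\eps\lambda+\Gamma+i\R^d$. Note that $|F|\le F(\eps\lambda)$ on $\Omega_\eps$ for $\eps>0$.
\item $\|\cdot\|_S$ is the supremum norm on $S$, and $\D$ is the unit disc.
\item $\cB=\{F\in\CM(\Gamma):F(0)\le1\}$. With the topology of locally uniform convergence on $T_\Gamma$, this is a compact metrizable space, by Montel's theorem.
\end{itemize}
Real Hilbert spaces are complexified when needed. The interpolants of $F=0$ are zero, and this case is left aside.

\subsection{Wigner distributions}
Let $A=(A_1,\dots,A_d)$ be real symmetric matrices. Their joint numerical range $W(A)=\{(\langle A_jv,v\rangle)_j:\|v\|=1\}$ lies in $\Gamma^*$ exactly when $p\cdot A\ge0$ for all $p\in\Gamma$. For each vector $u$, the entire function $\langle e^{-z\cdot A}u,u\rangle$ is the Laplace transform of a distribution $\mathcal W_u(A)$ supported in the convex hull of $W(A)$, the {\em Wigner distribution} \cite{And,SW}.

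If $W(A)\subset\Gamma^*$ and $\omega\in\Gamma$, diagonalizing $\omega\cdot A$ shows that the restriction of \eqref{eq:form} to the ray $z=\lambda+\tau\omega$ is a finite sum $\sum_j a_je^{-\tau\gamma_j}$ with $a_j,\gamma_j\ge0$. Following \cite{BCP}, we call such a function a {\em directional exponential sum} on $\lambda+\Gamma$. We shall also use the elementary fact that $\|e^{-B}\|\le e^{a}$ whenever $B+B^*\ge-2a$.

\subsection{The Hankel kernel and the compressed multipliers}
For $F$ as in \eqref{eq:LT} put $d\nu=e^{-t}d\mu$ and
\[
c(f)=\int f\,d\nu,\qquad f\in\cP_{2n+1}.
\]
Since $c(x^\alpha)=(-1)^{|\alpha|}\partial^\alpha F(\lambda)$, knowing $c$ is the same as knowing the jet of order $2n+1$ at $\lambda$. We normalize the Hankel kernel as
\[
\Xi=\Big[\frac{c(m_\alpha m_\beta)}{F(\lambda)}\Big]_{|\alpha|,|\beta|\le n},\qquad m_\alpha(x)=\frac{x^\alpha}{(8b)^{|\alpha|}\,\alpha!}.
\]
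Let $\gamma$ be the minimum of $1$ and the smallest positive eigenvalue of $\Xi$. The matrix $\Xi$ may be singular. We also set $\theta=F(\lambda/2)/F(\lambda)\ge1$; this number enters the estimates but not the construction.

Let $H_n$ be the image of $\cP_n$ in $L^2(\nu)$, let $P$ be the orthogonal projection onto $H_n$, and let $X_jf=P(x_jf)$ for $f\in H_n$. The tuple $X$ is determined by $c$. Up to the unitary map $f\mapsto e^{-t/2}f$ it is the tuple of \cite{BCP}, whose interpolants are
\[
G_n(z)=\big\langle\exp\big(-(z-\lambda)\cdot X\big)1,1\big\rangle .
\]

\begin{theorem}[{\cite[Theorem 6.2]{BCP}}]
The function $G_n$ is entire of exponential type, is a directional exponential sum on $\lambda+\Gamma$, and has the same jet of order $2n+1$ at $\lambda$ as $F$. Moreover $G_n\to F$ locally uniformly in the interior of $\Omega_1$.
\end{theorem}

\subsection{The Green function of the tube}
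For $z\in T_\Gamma$ define
\[
\rho(z)=\inf\{r\in[0,1):\ \phi(0)=\lambda,\ \phi(r)=z\text{ for some holomorphic }\phi:\D\to T_\Gamma\}.
\]
Lempert's theorem for convex domains (\cite{Lem}, \cite[Chapter 11]{JP}) gives
\begin{equation}\label{eq:lempert}
\rho(z)=\max\{|\psi(z)|:\ \psi:T_\Gamma\to\D\text{ holomorphic},\ \psi(\lambda)=0\}.
\end{equation}
Consequently $\rho$ is continuous, $0<\rho<1$ away from $\lambda$, and $\log\rho$ is the pluricomplex Green function with pole at $\lambda$.

\begin{lemma}\label{lem:disc}
Let $S\subset T_\Gamma$ be compact and $\max_S\rho<r<1$. There are $\eps\in(0,\frac12)$ and a compact set $Z\subset\Omega_\eps$ such that for each $z\in S$ some map $\phi$, holomorphic near $\overline\D$, satisfies $\phi(\overline\D)\subset Z$, $\phi(0)=\lambda$ and $\phi(r)=z$.
\end{lemma}

\begin{proof}
Given $z\in S$, take $\phi_0:\D\to T_\Gamma$ with $\phi_0(0)=\lambda$ and $\phi_0(r_0)=z$, where $r_0<r$. For $z'$ in a small ball around $z$, the maps $\phi_0(r_0\zeta/r)+(z'-z)\zeta/r$ send $0$ to $\lambda$, $r$ to $z'$, and $\overline\D$ into one compact subset of $T_\Gamma$. Finitely many such balls cover $S$, and every compact subset of $T_\Gamma$ lies in some $\Omega_\eps$.
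\end{proof}

\section{Interpolation and approximation via layered Hankel kernels}\label{sec:main}

Recall that $\Gamma^*$ is {\em spectrahedral} if $\Gamma^*=\{x:\sum_jx_jB_j\ge0\}$ for some real symmetric matrices $B_j$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $F\in\CM(\Gamma)$ and $n\ge1$. From the jet of order $2n+1$ of $F$ at $\lambda$, the procedure of Subsection~\ref{sub:program} produces real symmetric matrices $A=(A_1,\dots,A_d)$ with $W(A)\subset\Gamma^*$ and a vector $u$, such that
\[
F_n(z)=\big\langle\exp\big(-(z-\lambda)\cdot A\big)u,u\big\rangle
\]
has the following properties.
\begin{itemize}
\item[(i)] $F_n(\lambda+\cdot)$ is the Laplace transform of $\mathcal W_u(A)$. The function $F_n$ is entire of exponential type, is a directional exponential sum on $\lambda+\Gamma$, and has the same jet of order $2n+1$ at $\lambda$ as $F$.
\item[(ii)] For every compact set $S\subset T_\Gamma$,
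\[
\limsup_{n\to\infty}\|F-F_n\|_S^{1/(2n+2)}\le\max_S\rho<1.
\]
\item[(iii)] If $F$ is bounded and the parameter $s$ of the procedure is set to $1$, then for all $n\ge1$ and $z\in T_\Gamma$,
\[
|F_n(z)|\le3F(0),\qquad |F(z)-F_n(z)|\le4F(0)\,\rho(z)^{2n+2}.
\]
\item[(iv)] The procedure solves $n+1$ convex programs (one in case {\rm(iii)}), which are semidefinite if $\Gamma^*$ is spectrahedral. The unknowns of each are
\[
K\le121+72\log(\theta/\gamma)
\]
linear functionals on $\cP_{2n+1}$. The matrices $A_j$ are block diagonal, with at most $K$ blocks of order at most $\binom{n+d}{d}$.
\end{itemize}
\end{theorem}

We first describe the layers and the program, and then prove the theorem.

\subsection{Localized functionals}
For $k>0$, let $\cC_k$ be the closed convex cone of linear functionals $y$ on $\cP_{2n+1}$ such that, for all $f\in\cP_n$,
\begin{align}
y\big((p\cdot x)f^2\big)&\ge0\qquad\text{for all }p\in\Gamma,\label{eq:C1}\\
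y\big((k-t)f^2\big)&\ge0.\label{eq:C2}
\end{align}
Condition \eqref{eq:C2} is a linear matrix inequality. If $\Gamma^*$ is spectrahedral, we replace \eqref{eq:C1} in the definition by the linear matrix inequality
\begin{equation}\label{eq:C1'}
\sum_jB_j\otimes\big[y(x_jx^{\alpha+\beta})\big]_{|\alpha|,|\beta|\le n}\ge0 .
\end{equation}
Testing it on product vectors gives $(y(x_jf^2))_j\in\Gamma^*$, so it implies \eqref{eq:C1}. Both \eqref{eq:C1} and \eqref{eq:C1'} hold when $y$ is integration against a positive measure on $\Gamma^*$. Nothing else about them will be used.

\begin{lemma}\label{lem:GNS}
Let $y\in\cC_k$. Then $y(f^2)\ge0$ for $f\in\cP_n$. On a real Hilbert space of dimension at most $N$ there are a vector $u$ and symmetric operators $A=(A_1,\dots,A_d)$ such that $W(A)\subset\Gamma^*$, $\lambda\cdot A\le k$, and
\begin{equation}\label{eq:moments}
\langle(w\cdot A)^mu,u\rangle=y\big((w\cdot x)^m\big),\qquad w\in\C^d,\ 0\le m\le2n+1.
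\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:C1} and \eqref{eq:C2}, $0\le y(tf^2)\le k\,y(f^2)$. Thus $y(fg)$ is a positive semi-definite form on $\cP_n$. Let $H$ be the quotient by its null space, and let $u=[1]$.

Given $p\in\Gamma$, choose $a>0$ with $a\lambda-p\in\Gamma$. Then $0\le y((p\cdot x)f^2)\le ak\,y(f^2)$, so by the Cauchy--Schwarz inequality the form $y((p\cdot x)fg)$ descends to $H$. As $\Gamma$ spans $\R^d$, the formula $\langle A_j[f],[g]\rangle=y(x_jfg)$ defines symmetric operators. Conditions \eqref{eq:C1} and \eqref{eq:C2} say that $W(A)\subset\Gamma^*$ and $\lambda\cdot A\le k$.

If $\deg f<n$, then $A_j[f]=[x_jf]$. Hence $(w\cdot A)^iu=[(w\cdot x)^i]$ for real $w$ and $i\le n$. Writing $m=i+j$ or $m=i+j+1$ with $i,j\le n$ gives \eqref{eq:moments} for real $w$. Both sides are polynomials in $w$.
\end{proof}

\subsection{The layer program}\label{sub:program}
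Compute from the data the integers
\[
R=1+\lceil\|\lambda\cdot X\|\rceil,\qquad K=\lceil8R+8\log(24/\gamma)\rceil .
\]
For a parameter $s\in[\frac12,1]$ consider
\begin{equation}\label{eq:program}
V_n(s)=\min\Big\{\sum_{k=1}^Ke^{sk}y_k(1):\ y_k\in\cC_k,\ \sum_{k=1}^Ky_k=c\Big\}.
\end{equation}
The choice of $R$ gives
\begin{equation}\label{eq:R}
c\big((R-t)f^2\big)\ge c(f^2),\qquad f\in\cP_n.
\end{equation}
So $y_R=c$, with all other $y_k=0$, is feasible; this point corresponds to $G_n$. Every feasible point satisfies $0\le y_k(g)\le c(g)$ for $g=f^2$ and $g=(p\cdot x)f^2$, and these polynomials span $\cP_{2n+1}$. Hence the feasible set is compact and the minimum is attained.

\medskip
\noindent\textbf{The procedure:} Let $s_n$ be the largest point $s$ of the grid $\{\frac12+\frac j{2n}:0\le j\le n\}$ with $V_n(s)\le nF(\lambda)$, and let $s_n=\frac12$ if there is none. Take any minimizer $(y_k)$ for $s=s_n$, or for $s=1$ in case (iii). Apply Lemma~\ref{lem:GNS} to each $y_k$ to get $A^{(k)}$ and $u_k$, and put
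\[
A=\bigoplus_{k=1}^KA^{(k)},\qquad u=\bigoplus_{k=1}^Ku_k.
\]

The analysis rests on an upper bound for $V_n(s)$. We need a tail estimate first.

\begin{lemma}\label{lem:tail}
For $\kappa\ge0$ and $f\in\cP_n$,
\[
\int_{t\ge\kappa}tf^2\,d\nu\le\frac{3\theta}{\gamma}\,e^{-\kappa/8}\,c(f^2).
\]
Consequently $K\le121+72\log(\theta/\gamma)$.
\end{lemma}

\begin{proof}
Write $f=\sum f_\alpha m_\alpha$. A polynomial whose coefficient vector lies in $\ker\Xi$ vanishes $\nu$-almost everywhere, so we may assume that $(f_\alpha)\perp\ker\Xi$. Then $c(f^2)\ge\gamma F(\lambda)\sum f_\alpha^2$. On $\Gamma^*$ we have $\sum|m_\alpha|\le e^{t/8}$, and therefore
\[
f^2\le\frac{c(f^2)}{\gamma F(\lambda)}\,e^{t/4}.
\]
Since $te^{-t/8}\le8/e<3$, we have $te^{t/4}e^{-t}\le3e^{-\kappa/8}e^{-t/2}$ for $t\ge\kappa$. Integration against $\mu$ proves the first assertion.

For $\kappa=8\log(3\theta/\gamma)$ it yields $c(tf^2)\le(\kappa+1)c(f^2)$. Thus $R\le\kappa+3$, and $K\le8\kappa+25+8\log(24/\gamma)\le121+72\log(\theta/\gamma)$.
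\end{proof}

\begin{proposition}\label{prop:V}
For all $n\ge1$ and $s\in[\frac12,1]$,
\[
V_n(s)\le3F\big((1-s)\lambda\big).
\]
\end{proposition}

\begin{proof}
Put $\delta=\theta e^{-R}/8$, so that $e^R\delta F(\lambda)=F(\lambda/2)/8$. By Lemma~\ref{lem:tail} and the choice of $K$,
\begin{equation}\label{eq:tail}
\int_{t\ge K}tf^2\,d\nu\le\delta\,c(f^2),\qquad f\in\cP_n.
\end{equation}
Note also that $F(\lambda/2)\le F((1-s)\lambda)$.

If $\delta\ge1$, the feasible point $y_R=c$ costs at most $e^RF(\lambda)\le F(\lambda/2)/8$, and we are done.

Suppose that $\delta<1$. We cut $\nu$ into slabs, and mix the unbounded remainder with a small multiple of $\nu$ itself:
\[
y_k'(g)=(1-\delta)\int_{k-1\le t<k}g\,d\nu\quad(1\le k\le K),\qquad
y^\sharp(g)=\delta\,c(g)+(1-\delta)\int_{t\ge K}g\,d\nu .
\]
These functionals come from positive measures on $\Gamma^*$ and add up to $c$. Clearly $y'_k\in\cC_k$. Although the measure behind $y^\sharp$ may have unbounded support, \eqref{eq:R} and \eqref{eq:tail} give
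\[
y^\sharp\big((R-t)f^2\big)\ge\delta\,c(f^2)-\int_{t\ge K}tf^2\,d\nu\ge0 .
\]
Hence $y^\sharp\in\cC_R$. Since $R\le K$, adding $y^\sharp$ to $y'_R$ produces a feasible point.

Taking $f=1$ in \eqref{eq:tail} shows that $y^\sharp(1)\le2\delta F(\lambda)$. On the $k$-th slab $e^{sk}\le e\cdot e^{st}$. The cost is therefore at most
\[
e\int e^{st}\,d\nu+2e^R\delta F(\lambda)=e\,F\big((1-s)\lambda\big)+\tfrac14F(\lambda/2),
\]
and $e+\frac14<3$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Part (iv) follows from the construction and Lemma~\ref{lem:tail}.

\medskip
\noindent\textbf{Matching the jet:} Summing \eqref{eq:moments} over $k$ gives $\langle(w\cdot A)^mu,u\rangle=c((w\cdot x)^m)$ for $m\le2n+1$. Up to the factor $(-1)^m/m!$, the two sides are the homogeneous terms of degree $m$ in the expansions of $F_n(\lambda+w)$ and $F(\lambda+w)$. The other assertions in (i) follow from $W(A)\subset\Gamma^*$, as recalled in Section~\ref{sec:pre}.

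\medskip
\noindent\textbf{Claim 1:} If $F_n$ is built with the parameter $s$, then $|F_n|\le V_n(s)$ on $\Omega_{1-s}$.

\noindent\textbf{Proof of Claim 1:} Let $\re z=(1-s)\lambda+p$ with $p\in\Gamma$. The Hermitian part of $(z-\lambda)\cdot A^{(k)}$ is $p\cdot A^{(k)}-s\lambda\cdot A^{(k)}\ge-sk$. Therefore
\[
|F_n(z)|\le\sum_ke^{sk}\|u_k\|^2=\sum_ke^{sk}y_k(1)=V_n(s).
\]

\medskip
\noindent\textbf{Bounded functions:} For $s=1$, Claim 1 and Proposition~\ref{prop:V} give $|F_n|\le3F(0)$ on $T_\Gamma$. Let $\phi:\D\to T_\Gamma$ be holomorphic with $\phi(0)=\lambda$ and $\phi(r)=z$. Then $(F-F_n)\circ\phi$ is bounded by $4F(0)$ and has a zero of order at least $2n+2$ at the origin. The Schwarz lemma gives $|F(z)-F_n(z)|\le4F(0)r^{2n+2}$. Taking the infimum over $r$ proves (iii).

\medskip
\noindent\textbf{Claim 2:} Let $0<\eps<\frac12$. With the parameter $s_n$, we have $|F_n|\le nF(\lambda)$ on $\Omega_\eps$ for all large $n$.

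\noindent\textbf{Proof of Claim 2:} For large $n$ the grid contains a point $s\in[1-\eps,1-\eps/2]$, and Proposition~\ref{prop:V} gives $V_n(s)\le3F(\eps\lambda/2)\le nF(\lambda)$. Hence $s_n\ge1-\eps$ and $V_n(s_n)\le nF(\lambda)$. Now apply Claim 1.

\medskip
\noindent\textbf{Conclusion:} Let $\max_S\rho<r<1$, and take $\eps$ and the discs of Lemma~\ref{lem:disc}. By Claim 2 and the Schwarz lemma,
\[
\|F-F_n\|_S\le\big(F(\eps\lambda)+nF(\lambda)\big)r^{2n+2}
\]
for large $n$. Letting $r$ decrease to $\max_S\rho$ proves (ii).
\end{proof}

\subsection{Optimality of the rate}
The next result applies to every way of estimating $F(z)$ from a jet, linear or not.

\begin{theorem}\label{thm:lower}
Let $z\in T_\Gamma\setminus\{\lambda\}$. There is $a>0$ such that for every $m\ge1$ one can find $F^+,F^-\in\cB$ with the same jet of order $m$ at $\lambda$ and
\[
|F^+(z)-F^-(z)|\ge a\,m^{-d/2}\rho(z)^{m+1}.
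\]
In particular, the least worst-case error on $\cB$ with which $F(z)$ can be recovered from the jet of order $2n+1$ lies between $\frac a2(2n+1)^{-d/2}\rho(z)^{2n+2}$ and $4\rho(z)^{2n+2}$.
\end{theorem}

\begin{proof}
All constants below are independent of $m$. Let $\psi$ attain the maximum in \eqref{eq:lempert}. Since $\psi$ is Lipschitz on the segment from $z$ to $\lambda$, there is $\delta_0\in(0,1]$ such that $\delta=\delta_0/m$ satisfies
\[
\Big|\psi\Big(\frac{z+\delta\lambda}{1+\delta}\Big)\Big|\ge\Big(1-\frac1{2m}\Big)\rho(z).
\]
Choose a basis $v_1,\dots,v_d$ of $\R^d$ inside $\Gamma^*$, and set
\[
\Theta(\zeta)=\psi\Big(\frac{\zeta}{1+\delta}\Big)^{m+1}\prod_{j=1}^d\frac1{1+\zeta\cdot v_j},\qquad\zeta\in T_\Gamma .
\]
Then $|\Theta(p+iq)|\le\prod_j|1+iq\cdot v_j|^{-1}$, so $\sup_p\int|\Theta(p+iq)|^2dq\le C$. By the Paley--Wiener theorem for tubes \cite[Chapter III, Theorem 3.1]{StW}, $\Theta$ is the Laplace transform of a function $g\in L^2(\Gamma^*,dx)$ with $\|g\|_2\le C'$.

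The function $h=e^{-\delta t}g$ has Laplace transform $E(\zeta)=\Theta(\zeta+\delta\lambda)$. The Cauchy--Schwarz inequality gives
\[
\|h\|_1\le C'\Big(\int_{\Gamma^*}e^{-2\delta t}dx\Big)^{1/2}=C''m^{d/2}.
\]
The jet of order $m$ of $E$ at $\lambda$ is zero. Since $(1-\frac1{2m})^{m+1}\ge\frac14$, we also have $|E(z)|\ge a'\rho(z)^{m+1}$ with $a'>0$.

As $\lambda$ is real, the transforms of the real and imaginary parts of $h$ both have zero jet of order $m$ at $\lambda$. One of these two parts, say $h_0$, has a transform of modulus at least $|E(z)|/2$ at $z$. Let $F^\pm$ be the Laplace transforms of the positive and negative parts of $h_0/\|h\|_1$. They have the required properties.

A rule which sees only the jet gives the same answer for $F^+$ and $F^-$, so it errs by at least half their difference on one of them. The upper bound is Theorem~\ref{thm:main}(iii).
\end{proof}

\section{The domain of convergence of the compressed multipliers}\label{sec:G}

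We return to the interpolants $G_n$, which use a single layer.

\begin{theorem}\label{thm:G}
\begin{itemize}
\item[(a)] For every $F\in\CM(\Gamma)$ and every compact subset $S$ of the closed tube $\Omega_1=\lambda+\Gamma+i\R^d$,
\[
\limsup_{n\to\infty}\|F-G_n\|_S^{1/(2n+2)}\le\max_{z\in S}\rho(2z-\lambda)<1.
\]
\item[(b)] Let $d\ge2$. For all $F$ in a dense $G_\delta$ subset of $\cB$,
\[
\limsup_{n\to\infty}|G_n(z)|=\infty\qquad\text{for every }z\in\C^d\setminus\Omega_1 .
\]
\end{itemize}
\end{theorem}

Throughout this section $w=z-\lambda$.

\subsection{Geometric convergence on the closed tube}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:G}(a)}]
Let $\max_{z\in S}\rho(2z-\lambda)<r<1$ and apply Lemma~\ref{lem:disc} to the compact set $2S-\lambda\subset T_\Gamma$. For $z\in S$, let $\phi$ be the resulting disc through $2z-\lambda$ and put $\chi=(\phi-\lambda)/2$. Then $\chi(0)=0$ and $\chi(r)=w$. Write $L=w\cdot x$ and $L_n=w\cdot X$. Constants are independent of $n$ and of $z\in S$.

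\medskip
\noindent\textbf{A polynomial trajectory with small defect:} For $g$ holomorphic near $\overline\D$, let $\mathcal T_ng$ be the value at $\zeta=r$ of its Taylor polynomial of degree $n$ at $0$. For $0\le\sigma\le1$ define
\[
p(\sigma)=\mathcal T_n\big[e^{-\sigma\chi(\zeta)\cdot x}\big].
\]
Since $\chi(0)=0$, this is a polynomial in $\sigma x$ of degree at most $n$, and $p(0)=1$. Its defect is
\[
D(\sigma)=p'(\sigma)+Lp(\sigma)=\mathcal T_ng,\qquad g(\zeta)=\big((w-\chi(\zeta))\cdot x\big)\,e^{-\sigma\chi(\zeta)\cdot x}.
\]
As $g(r)=0$, Cauchy's estimates give $|D(\sigma)|\le\frac{r^{n+1}}{1-r}\max_{|\zeta|=1}|g|$. Moreover, on $\Gamma^*$,
\[
\big|e^{-\sigma\chi\cdot x}\big|^2e^{-t}=\exp\big(-((1-\sigma)\lambda+\sigma\re\phi)\cdot x\big)\le e^{-\eps t}.
\]
Because $\int|x|^2e^{-\eps t}d\mu<\infty$, we conclude that $\|D(\sigma)\|_{L^2(\nu)}\le Cr^{n+1}$.

\medskip
\noindent\textbf{Squaring the error:} Put $U(\sigma)=e^{-\sigma L}$ and $U_n(\sigma)=e^{-\sigma L_n}1$. Since $p'+Lp=D$ and $p'+L_np=PD$, variation of constants gives
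\begin{equation}\label{eq:duhamel}
p(\sigma)=U(\sigma)+\int_0^\sigma e^{-(\sigma-\tau)L}D(\tau)\,d\tau
=U_n(\sigma)+\int_0^\sigma e^{-(\sigma-\tau)L_n}PD(\tau)\,d\tau .
\end{equation}
Both semigroups are contractive, because $\re w\in\Gamma$. Hence $\|U(\sigma)-U_n(\sigma)\|\le2Cr^{n+1}$.

The operators $L$, $L_n$ and $P$ are symmetric for the bilinear form $[f,g]=\int fg\,d\nu$. Also $F(z)=[U(1),1]$ and $G_n(z)=[U_n(1),1]$. Pairing \eqref{eq:duhamel} at $\sigma=1$ with the constant $1$, we find
\[
F(z)-G_n(z)=-\int_0^1\big[D(\tau),\,U(1-\tau)-U_n(1-\tau)\big]\,d\tau .
\]
Thus $|F(z)-G_n(z)|\le2C^2r^{2n+2}$, which proves (a).
\end{proof}

\subsection{Divergence outside the closed tube}
The idea is that polynomials of degree $n$ may fail to separate a remote atom of negligible mass from the bulk of the measure. The compression then acquires a large eigenvalue whose weight is only polynomially small.

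\begin{proof}[\textbf{Proof of Theorem~\ref{thm:G}(b)}]
If $z\notin\Omega_1$, then $\re w\cdot v<0$ for some $v\in\inte\Gamma^*$. So $\C^d\setminus\Omega_1$ is a countable union of compact sets $S$, each admitting $v\in\inte\Gamma^*$ and $\eta>0$ with
\begin{equation}\label{eq:eta}
\re w\cdot v\le-\eta,\qquad z\in S .
\end{equation}
For such a set and an integer $M$, let $\mathcal U$ consist of those $F\in\cB$ for which there is an $n$ with $\Xi$ invertible and $\min_S|G_n|>M$. Where $\Xi$ is invertible, $G_n$ depends continuously on the jet, so $\mathcal U$ is open. By Baire's theorem it suffices to show that $\mathcal U$ is dense.

Transforms of finitely supported measures of mass less than $1$ are dense in $\cB$. Let $\mu_0$ be such a measure, with $N_0$ atoms, and fix $n\ge\max(N_0,2)$.

\medskip
\noindent\textbf{A configuration with one linear relation:} Since $d\ge2$, some line with direction $v$ misses the atoms. Choose distinct points $x^{(i)}=x^{(0)}+\sigma_iv\in\inte\Gamma^*$ on it, $1\le i\le n+2$.

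The evaluations at $x^{(2)},\dots,x^{(n+2)}$ and at the atoms are linearly independent on $\cP_n$. Indeed, for each atom there is a product of $N_0$ affine functions which vanishes on the line and at the other atoms but not at that one, and evaluations at $n+1$ collinear points are independent. Their number is at most $2n+1\le N-1$. Adding points of $\inte\Gamma^*$, we obtain $x^{(2)},\dots,x^{(N)}$ with independent evaluations, among them all the atoms.

Give a small positive mass to each of $x^{(1)},\dots,x^{(N)}$ that is not yet an atom. We get a measure $\mu_1$ of mass less than $1$, as close to $\mu_0$ as we please. Write $e^{-t}\mu_1=\sum_{i=1}^N\omega_i\delta_{x^{(i)}}$.

Divided differences of order $n+1$ along the line annihilate $\cP_n$. Thus $\sum_ia_if(x^{(i)})=0$ for $f\in\cP_n$, where
\[
a_i=a\prod_{j\le n+2,\ j\ne i}(\sigma_i-\sigma_j)^{-1}\quad(i\le n+2),\qquad a_i=0\quad(i>n+2).
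\]
We choose $a>0$ so that $\sum a_i^2/\omega_i=1$.

Let $q\in\cP_n$ be a non-zero polynomial vanishing at $x^{(2)},\dots,x^{(N)}$. It also vanishes at $x^{(1)}$. For large $\tau$, pick $x^*\in\Gamma^*$ with $|x^*-\tau v|\le1$ and $q(x^*)\ne0$. Put $L_i=w\cdot x^{(i)}$ and $L_*=w\cdot x^*$, and in $\R^{N+1}$ let
\[
u=(\sqrt{\omega_1},\dots,\sqrt{\omega_N},0),\qquad\xi=(a_1/\sqrt{\omega_1},\dots,a_N/\sqrt{\omega_N},1).
\]
Then $u\perp\xi$. Let $\Delta=\operatorname{diag}(L_1,\dots,L_N,L_*)$, let $\Delta'$ be its compression to $\xi^\perp$, and define $G^\tau(z)=\langle e^{-\Delta'}u,u\rangle$.

\medskip
\noindent\textbf{Claim 1:} For fixed $\tau$, there are functions in $\cB$ arbitrarily close to the transform of $\mu_1$, for which $\Xi$ is invertible and $G_n$ is arbitrarily close to $G^\tau$ on $S$.

\noindent\textbf{Proof of Claim 1:} The evaluations at $x^{(2)},\dots,x^{(N)},x^*$ form a basis of the dual of $\cP_n$. So for each point $x'$ there is a unique relation
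\[
a_1f(x')+\sum_{i=2}^Na_i'f(x^{(i)})+a_*f(x^*)=0,\qquad f\in\cP_n,
\]
and $a_*=-a_1q(x')/q(x^*)$. Let $x'\to x^{(1)}$ through points with $q(x')\ne0$. Then $a_i'\to a_i$ and $0\ne a_*\to0$.

Take $\nu=\omega_1\delta_{x'}+\sum_{i\ge2}\omega_i\delta_{x^{(i)}}+a_*^2\delta_{x^*}$. The transform of $\mu=e^t\nu$ eventually lies in $\cB$ and tends to that of $\mu_1$, and its kernel $\Xi$ is invertible. The map
\[
f\mapsto\big(\sqrt{\omega_1}f(x'),\sqrt{\omega_2}f(x^{(2)}),\dots,\sqrt{\omega_N}f(x^{(N)}),a_*f(x^*)\big)
\]
identifies $L^2(\nu)$ with $\R^{N+1}$. It carries $H_n$ onto the hyperplane orthogonal to the vector $(a_1/\sqrt{\omega_1},a_2'/\sqrt{\omega_2},\dots,a_N'/\sqrt{\omega_N},1)$, which tends to $\xi$. The constant $1$ tends to $u$, and multiplication by $w\cdot x$ tends to $\Delta$. Hence $G_n\to G^\tau$ uniformly on $S$.

\medskip
\noindent\textbf{Claim 2:} $\min_S|G^\tau|\to\infty$ as $\tau\to\infty$.

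\noindent\textbf{Proof of Claim 2:} All estimates are uniform in $z\in S$. For large $|\zeta|$, the vector $f=(\zeta-\Delta')^{-1}u$ is determined by $f\perp\xi$ and $(\zeta-\Delta)f-u\in\C\xi$. Solving for $f$ gives
\[
m(\zeta):=\langle(\zeta-\Delta')^{-1}u,u\rangle=\sum_{i=1}^N\frac{\omega_i}{\zeta-L_i}-\frac{\Lambda(\zeta)^2}{\Sigma(\zeta)+(\zeta-L_*)^{-1}},
\]
where
\[
\Sigma(\zeta)=\sum_{i=1}^N\frac{a_i^2/\omega_i}{\zeta-L_i},\qquad
\Lambda(\zeta)=\sum_{i=1}^N\frac{a_i}{\zeta-L_i}=\frac{a\,(w\cdot v)^{n+1}}{\prod_{i\le n+2}(\zeta-L_i)}.
\]
The last equality is the formula for the divided difference of a simple fraction.

Neither $\Sigma$ nor $\Lambda$ depends on $\tau$, and $\zeta\Sigma(\zeta)=1+O(1/\zeta)$. Fix $r_0>2\max_{i,S}|L_i|$ so large that $\beta(\zeta)=1/\Sigma(\zeta)-\zeta$ is holomorphic and bounded for $|\zeta|\ge r_0$. In that region
\[
m(\zeta)=\sum_{i=1}^N\frac{\omega_i}{\zeta-L_i}-\frac{\Lambda(\zeta)^2\,(\zeta+\beta(\zeta))\,(\zeta-L_*)}{2\zeta+\beta(\zeta)-L_*}.
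\]
Now $L_*=\tau\,w\cdot v+O(1)$, so \eqref{eq:eta} gives $|L_*|\asymp\tau$. It follows that $m$ stays bounded on $|\zeta|=r_0$ as $\tau\to\infty$.

Every zero of the last denominator in $|\zeta|\ge r_0$ lies within $O(1)$ of $L_*/2$. By Rouch\'e's theorem there is exactly one, $\zeta_*$, and it is simple. By Cauchy's estimate $\beta'(\zeta_*)=O(1/\tau)$. Since $|w\cdot v|\ge\eta$, we have $|\Lambda(\zeta_*)|\asymp\tau^{-n-2}$. The residue of $m$ at $\zeta_*$ therefore has modulus $\asymp\tau^{-2n-2}$.

Finally, $G^\tau(z)$ is the sum of the residues of $e^{-\zeta}m(\zeta)$. The poles inside $|\zeta|=r_0$ contribute $O(1)$, and $\re\zeta_*\le-\eta\tau/2+O(1)$. Hence
\[
|G^\tau(z)|\ge C^{-1}\tau^{-2n-2}e^{\eta\tau/2}-C,
\]
which proves the claim.

\medskip
\noindent\textbf{Conclusion:} Choose $\tau$ with $\min_S|G^\tau|>M$. By Claim 1, the transform of $\mu_1$ lies in the closure of $\mathcal U$. So does the transform of $\mu_0$, and $\mathcal U$ is dense.
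\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Four atoms in the quadrant}
Let $\Gamma=[0,\infty)^2$, $\lambda=(1,1)$ and $n=1$. Let $\nu$ give the masses $\frac14,\frac12,\frac14,\frac{\delta^2}4$ to the points $(0,0)$, $(1,\delta)$, $(2,0)$, $(\tau,1)$. As $\delta\to0$ with $\tau$ fixed, the basis $1,\ \sqrt2(x_1-1),\ \sqrt2(x_2/\delta-\frac12)$ becomes orthonormal, and
\[
X_1\longrightarrow\begin{pmatrix}1&1/\sqrt2&0\\1/\sqrt2&1&-1/2\\0&-1/2&(1+\tau)/2\end{pmatrix},\qquad F(0)\longrightarrow\frac{(1+e)^2}4 .
\]
For large $\tau$, the top eigenvalue of the limit matrix is about $\tau/2$, and its spectral weight at the first basis vector is asymptotic to $2\tau^{-4}$. For any fixed $\eta\in(0,1)$, the value $G_1(1-\eta,1)$ can thus be made arbitrarily large by taking $\tau$ large and then $\delta$ small. The layered interpolant of the same data, with $s=1$, satisfies $|F_1|\le3F(0)<11$ on all of $T_\Gamma$.

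\subsection{The positive orthant}
Here $T_\Gamma$ is a product of half-planes, and
\[
\rho(z)=\max_j\frac{|z_j-\lambda_j|}{|z_j+\lambda_j|}.
\]
Take $F(z)=1/(z_1\cdots z_d)$, $\lambda=(1,\dots,1)$ and $b=1$. Then $\theta=2^d$ and $\Xi=E\,\Pi\,\Pi^TE$, where $E=\operatorname{diag}(8^{-|\alpha|})$ and $\Pi=[\binom\alpha\beta]$. The inverse of $\Pi$ has the entries $\pm\binom\alpha\beta$, so $\|\Pi^{-1}\|^2\le4^nN$ and $\gamma\ge256^{-n}/N$. The program therefore has $K=O(n+d)$ layers.

\subsection{Real points and the Lorentz cone}
Let $\Gamma$ be arbitrary and $p\in\inte\Gamma\setminus\{\lambda\}$. If $Q>1$ is the least number such that $p-\lambda/Q$ and $Q\lambda-p$ lie in $\Gamma$, then
\[
\rho(p)=\frac{Q-1}{Q+1}.
\]
The lower bound comes from the functions $\psi(z)=((z-\lambda)\cdot x)/((z+\lambda)\cdot x)$ with $x\in\Gamma^*\setminus\{0\}$. The upper bound comes from the disc
\[
\phi(\zeta)=\frac1{Q-1/Q}\Big(\frac{1+\zeta}{1-\zeta}\,(p-\lambda/Q)+\frac{1-\zeta}{1+\zeta}\,(Q\lambda-p)\Big).
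\]
For the Lorentz cone $\{p=(p_1,p'):p_1\ge|p'|\}$ and $\lambda=(1,0,\dots,0)$ we get $Q=\max\{p_1+|p'|,\,1/(p_1-|p'|)\}$. At $p=\lambda/2$, for instance, the error of $F_n$ is at most $9^{-n+o(n)}$ for every $F\in\CM(\Gamma)$, whereas $G_n(p)$ is unbounded for generic $F\in\cB$.

\section{Concluding remarks}\label{sec:rem}

\begin{remark}
If one asks only for existence, the rate $\rho^{2n+2}$ is easy to reach. For bounded $F$, apply the Richter--Tchakaloff theorem to the span of $1$ and the functions $x^\alpha e^{-t}$, $|\alpha|\le2n+1$, and then use the Schwarz lemma. The point of Theorem~\ref{thm:main}, as of the construction in \cite{BCP}, is that no cubature problem is solved. As there, the interpolants are only guaranteed to be completely monotone along the rays $\lambda+\tau\omega$, $\omega\in\Gamma$.
\end{remark}

\begin{remark}
Exact minimization in \eqref{eq:program} is not needed. For bounded $F$ and $s=1$, any feasible point of cost $M$ gives an exact interpolant with error at most $(M+F(0))\rho^{2n+2}$. One may also use thicker layers, with levels $h,2h,\dots,\lceil K/h\rceil h$ together with $R$. The proof of Proposition~\ref{prop:V} then gives $e^h+\frac14$ in place of $3$, with at most $K/h+2$ blocks. For bounded $F$, any $h=o(n)$ preserves the exponential rate.
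\end{remark}

\begin{remark}
Theorem~\ref{thm:G} identifies the set on which $G_n$ converges for all $F$ when $d\ge2$, but not the exact rate there. By Theorem~\ref{thm:lower}, the worst-case rate on $\cB$ cannot be better than $\rho(z)$. We do not know whether $\rho(2z-\lambda)$ can be replaced by $\rho(z)$ in part (a).
\end{remark}

\end{document}
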